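\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Dynamical degrees and the algebraic reduction]
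{Dynamical degrees of compact K\"ahler manifolds relative to the algebraic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler manifold $X$ of algebraic dimension $a(X)$. We prove that the dynamical degrees of $f$ relative to the algebraic reduction come from a single integer matrix, of size bounded in terms of $\dim X-a(X)$. If $a(X)\le 1$, all dynamical degrees of $f$ are therefore algebraic integers of bounded degree. If $a(X)\le 2$, the positive entropies of automorphisms have a positive lower bound depending only on $\dim X$. In general, the existence of such a bound is reduced to a question on projective varieties, which we do not settle. The proof uses recent preprints on abundance.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds are connected, and curves are compact and irreducible.

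Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and $f:X\dashrightarrow X$ a dominant meromorphic map. Its {\it dynamical degrees} are the bimeromorphic invariants
$$d_p(f):=\lim_{k\to\infty}\Big(\int_X (f^k)^*\omega^p\wedge\omega^{n-p}\Big)^{1/k}\qquad(0\le p\le n);$$
see \cite{DS}. For a point we put $d_1:=1$. By Gromov and Yomdin, an automorphism has topological entropy $h(f)=\log\max_p d_p(f)$, and $h(f)>0$ exactly when $d_1(f)>1$.

A {\it fibration} is a dominant meromorphic map $\pi:X\dashrightarrow Y$ with irreducible general fibre. It is {\it invariant} if $\pi\circ f=g\circ\pi$ for a meromorphic self-map $g$ of $Y$. Changing models, we always assume that $\pi$ is a morphism of compact K\"ahler manifolds. With $r:=\dim X-\dim Y$ and $y\in Y$ very general, the {\it relative dynamical degrees} are
$$d_p(f|\pi):=\lim_{k\to\infty}\delta_p(k)^{1/k},\qquad
\delta_p(k):=\int_{X_y}(f^k)^*\omega^p\wedge\omega^{r-p}\qquad(0\le p\le r).$$
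Both $d_p(f)$ and $d_p(f|\pi)$ are at least $1$ and log-concave in $p$. By \cite{DN,DNT},
\begin{equation}\label{prod}
d_p(f)=\max_j\ d_j(g)\,d_{p-j}(f|\pi).
\end{equation}

The {\it algebraic reduction} $\alg:X\dashrightarrow X_{\alg}$ is the fibration onto a projective model of the field of meromorphic functions of $X$, and $a(X):=\dim X_{\alg}$. It is invariant under every $f$. We write $f_{\alg}$ for the induced rational map.

On surfaces, a bimeromorphic map has either $d_1=1$ or $d_1\ge 1.176\ldots$, which is Lehmer's number \cite{Mc,BC}. On the other hand, a rational self-map of $\PP^2$ can have transcendental $d_1$ \cite{BDJ}. This raises two questions in higher dimension. Is there a gap above $1$ in the values of $d_1$, depending only on $n$? On which manifolds are the $d_p$ algebraic numbers? Our main result answers both along the fibres of the algebraic reduction. Here $\rho(M)$ is the spectral radius of a matrix $M$.

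\begin{theorem}\label{ThA}
For every $r\ge1$ there is an integer $N(r)$ with the following property. Let $X$ be a compact K\"ahler manifold with $\dim X-a(X)=r$, and let $f:X\dashrightarrow X$ be a dominant meromorphic map. Then there is a square integer matrix $M$ of size at most $N(r)$ such that:
\begin{itemize}
\item[(1)] $d_1(f|\alg)=\rho(M)$.
\item[(2)] For $1\le p\le r$, the number $d_p(f|\alg)$ is the modulus of a product of $p$ eigenvalues of $M$, repetitions being allowed.
\end{itemize}
\end{theorem}

The bound does not involve the Betti numbers of $X$, and $f$ is not replaced by an iterate. Both points matter for the applications.

\begin{corollary}\label{CorA}
Fix $n$, and consider all dominant meromorphic self-maps $f$ of all $n$-dimensional compact K\"ahler manifolds $X$ with $a(X)\le1$.
\begin{itemize}
\item[(1)] Every $d_p(f)$ is an algebraic integer whose degree is bounded in terms of $n$.
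\item[(2)] For each $R$, only finitely many sequences $(d_0(f),\dots,d_n(f))$ with $d_1(f)\le R$ occur. In particular, the entropies of the automorphisms of these manifolds form a closed discrete subset of $\R$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{CorB}
For every $n$ there is $\varepsilon(n)>0$ such that the following hold for each dominant meromorphic self-map $f$ of an $n$-dimensional compact K\"ahler manifold $X$.
\begin{itemize}
\item[(1)] If $d_1(f)<1+\varepsilon(n)$, then $d_1(f)=d_1(f_{\alg})$.
\item[(2)] If $a(X)\le2$, then $d_1(f)=1$ or $d_1(f)\ge1+\varepsilon(n)$. So an automorphism of such an $X$ has entropy zero or at least $\log(1+\varepsilon(n))$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rScope}
(1) By Corollary \ref{CorB} (1), a gap for rational (resp.\ birational) self-maps of projective varieties of dimension $\le n$ implies a gap for meromorphic (resp.\ bimeromorphic) self-maps of compact K\"ahler $n$-folds. We do not prove the former for $n\ge3$. So the gap question is answered here for $a(X)\le2$, and only reduced to the projective case for $a(X)\ge3$.

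(2) The proof relies on the results collected in Theorem \ref{input}, which are recent preprints. They are used only through Theorem \ref{ThC}. Our constants are not effective.
\end{remark}

\begin{example}
Let $T$ be a two-dimensional complex torus with $a(T)=0$.

(1) The map of \cite{BDJ}, times the identity, acts on $\PP^2\times T$ with transcendental $d_1$. So Corollary \ref{CorA} (1) fails for $a(X)=2$.

(2) The companion matrix of $t^m-t-1$ gives an automorphism of $T^m$ whose $d_1$ is greater than $1$ and tends to $1$ as $m\to\infty$. So the constants must depend on the dimension.

(3) For a cocompact lattice $\Gamma$, the non-K\"ahler threefold $\mathrm{SL}_2(\C)/\Gamma$ has algebraic dimension zero. Translation by $\mathrm{diag}(e^t,e^{-t})$ has entropy $4|t|$. So the K\"ahler condition cannot be dropped.
\end{example}

\begin{setup}{\bf Related works.}
Oguiso \cite{Og} studied bimeromorphic maps of non-projective hyperk\"ahler manifolds through the transcendental lattice, and our use of classes orthogonal to curves follows that point of view. For the known deformation types, see Bayer-Fluckiger--Muller--Sch\"utt \cite{BMS}. For automorphisms of hyperk\"ahler manifolds, a gap already follows from the bound on $b_2$ given by \cite{EFGMS} and \cite{EM}.

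Theorem \ref{ThA} covers arbitrary compact K\"ahler manifolds, uniruled or not, as well as non-invertible meromorphic maps and the intermediate degrees. For such maps, pull-back on cohomology need not be compatible with iteration.

The method of cutting a non-algebraic manifold by canonical fibrations is due to Fujiki \cite{Fu3} and Campana \cite{Ca1,Ca2}; see also \cite{Ca4}. The homogeneity of the Moishezon fibres which arise goes back to Fujiki. We use its model-theoretic form, due to Pillay and presented in \cite[\S4]{MP}.
\end{setup}

\begin{setup}{\bf The three steps of the proof.}

(1) We factor the algebraic reduction into invariant fibrations of two kinds. The fibres are either Moishezon, or of algebraic dimension zero and not covered by curves. No finite cover or iterate is taken.

(2) For the first kind, the generic fibre is homogeneous under an algebraic group respected by $f$. The degrees are then bounded, or are those of a monomial map, or those of an isogeny of abelian varieties.

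(3) For the second kind, we consider the classes which vanish on all curves. Meromorphic maps act on them functorially and preserve their products. We show that they form a space of bounded dimension, containing enough nef and big classes to compute every $\delta_p(k)$.
\end{setup}

\section{More general results for fibrations}

Let $\pi:X\to Y$ be an $f$-invariant fibration of relative dimension $r\ge1$. We call $\pi$ {\it minimal} if it does not factor through an invariant fibration $X\dashrightarrow Y_1$ with $\dim Y<\dim Y_1<\dim X$. A compact K\"ahler manifold is {\it not covered by curves} if its very general point lies on no curve. We will use two hypotheses.

\begin{itemize}
\item[{\bf Hyp(A)}] $\pi$ is minimal, its very general fibre is Moishezon, and all meromorphic functions on $X$ come from $Y$.
\item[{\bf Hyp(B)}] The very general fibre of $\pi$ has algebraic dimension zero and is not covered by curves.
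\end{itemize}

\begin{theorem}\label{ThB}
Assume Hyp(A) or Hyp(B). Then there is a square integer matrix $M$, of size bounded in terms of $r$, such that $d_1(f|\pi)=\rho(M)$ and each $d_p(f|\pi)$ is the modulus of a product of $p$ eigenvalues of $M$.
\end{theorem}

For a compact K\"ahler manifold $F$ of dimension $r$, put
\begin{align*}
P(F)&:=\{\alpha\in H^2(F,\R)\mid \alpha\cdot C=0\ \text{for every curve } C\subset F\},\\
Q(F)&:=\{\beta\in H^2(F,\R)\mid \beta\cdot\alpha^{r-1}=0\ \text{for every }\alpha\in P(F)\}.
\end{align*}
Both subspaces are defined over $\Q$. The case of Hyp(B) rests on the next statement, in which no map appears.

\begin{theorem}\label{ThC}
Let $F$ be a compact K\"ahler manifold of dimension $r\ge1$ with $a(F)=0$ which is not covered by curves. Then:
\begin{itemize}
\item[(1)] $\dim P(F)$ is bounded in terms of $r$.
\item[(2)] $H^2(F,\R)=P(F)+Q(F)$.
\item[(3)] Every big $(1,1)$-class is congruent modulo $Q(F)$ to a nef and big $(1,1)$-class in $P(F)$.
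\end{itemize}
\end{theorem}

The two hypotheses suffice because of the following.

\begin{proposition}\label{PropA}
Assume $a(X)<\dim X$. Then the algebraic reduction factors through an invariant fibration $\pi:X\dashrightarrow Y$, with $\dim Y<\dim X$, which satisfies Hyp(A) or Hyp(B).
\end{proposition}

\begin{proof}
Among the invariant fibrations with $\dim Y<\dim X$ through which $\alg$ factors, choose one with $\dim Y$ largest. It is minimal.

By \cite{Ca1,Fu2}, $\pi$ factors through a fibration $\pi_1$ which induces the algebraic reduction on a very general fibre of $\pi$. The dominant maps $f:X_y\dashrightarrow X_{g(y)}$ pull back meromorphic functions, so $f$ sends very general fibres of $\pi_1$ into fibres. Hence $\pi_1$ is invariant. By minimality, either $X_y$ is Moishezon, and Hyp(A) holds, or $a(X_y)=0$.

Assume the latter. By \cite{Ca2,Ca3}, $\pi$ factors through the quotient $\pi_2$ of $X$ by chains of curves contained in fibres of $\pi$. The fibre of $\pi_2$ through a very general point $x$ is the largest irreducible Moishezon subvariety of $X_{\pi(x)}$ containing $x$. Meromorphic images of Moishezon varieties are Moishezon, so $\pi_2$ is invariant. Since $X_y$ is not Moishezon, minimality forces $\pi_2$ to be bimeromorphic. Thus Hyp(B) holds.
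\end{proof}

\begin{setup}{\bf Theorem \ref{ThB} implies Theorem \ref{ThA}.}
We use induction on $r$. Take $\pi$ from Proposition \ref{PropA} and its matrix $M_\pi$ from Theorem \ref{ThB}. If $\dim Y=a(X)$ we are done. Otherwise the algebraic reduction $\alg_Y$ of $Y$ has base $X_{\alg}$, and induction gives a matrix $M_Y$ for $g$.

A log-concave sequence starting with $1$ is determined by the multiset of its successive ratios. Formula \eqref{prod} says that the multiset for $f$ is the union of those for $g$ and for $f|\pi$. Apply this to $\pi$, $\alg_Y$ and $\alg$, and cancel the multiset for $f_{\alg}$. We get
$$d_p(f|\alg)=\max_j\ d_j(g|\alg_Y)\,d_{p-j}(f|\pi).$$
So $M:=M_Y\oplus M_\pi$ has the required properties.
\end{setup}

\begin{setup}{\bf Theorem \ref{ThA} implies Corollaries \ref{CorA} and \ref{CorB}.}
Let $N:=\max_{r\le n}N(r)$. Integer matrices of size $\le N$ and spectral radius $\le R$ have only finitely many characteristic polynomials. Moreover $d_p(f|\alg)^2$ is an eigenvalue of $M^{\otimes 2p}$. If $a(X)\le1$, then $d_1(f_{\alg})$ is an integer not exceeding $d_1(f)$. So Corollary \ref{CorA} follows from \eqref{prod}.

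Choose $\varepsilon(n)<0.17$ such that no integer matrix of size $\le N$ has spectral radius in $(1,1+\varepsilon(n))$. Since $d_1(f)=\max\{d_1(f_{\alg}),d_1(f|\alg)\}$, we get Corollary \ref{CorB} (1). Let $a(X)\le2$. If $f_{\alg}$ is not birational, then $d_1(f_{\alg})\ge\sqrt2$ by log-concavity. If it is birational, then $d_1(f_{\alg})$ is $1$ or at least Lehmer's number \cite{BC}. This gives (2).
\end{setup}

\section{Preliminary results}

We write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo-effective. Let $\varphi:F_1\dashrightarrow F_2$ be a dominant meromorphic map of compact K\"ahler manifolds of the same dimension $r$. Let $u_i:W\to F_i$ be the projections from a K\"ahler resolution of its graph. We set $\varphi^*:=u_{1*}u_2^*$ and
$$\deg_p(\varphi;\alpha_1,\alpha_2):=(u_2^*\alpha_2)^p\cdot(u_1^*\alpha_1)^{r-p}.$$

\begin{lemma}\label{Siu}
\begin{itemize}
\item[(1)] If $\alpha$ is nef and $\beta$ is nef and big, then $\alpha\le r\,\dfrac{\alpha\cdot\beta^{r-1}}{\beta^r}\,\beta$.
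\item[(2)] Let $\alpha_i,\beta_i$ be nef classes on $F_i$ with $\alpha_i\le c\beta_i$ for $i=1,2$. Then
$\deg_p(\varphi;\alpha_1,\alpha_2)\le c^r\deg_p(\varphi;\beta_1,\beta_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is Siu's inequality, proved in the K\"ahler case in \cite{Po}. For (2), replace the $r$ factors one at a time. A pseudo-effective class meets a product of $r-1$ nef classes non-negatively.
\end{proof}

The lemma also holds for divisor classes on projective varieties over any algebraically closed field of characteristic zero.

\begin{lemma}\label{pushP}
Let $e:F'\to F$ be a generically finite surjective morphism of compact K\"ahler manifolds.
\begin{itemize}
\item[(1)] $e^*P(F)\subseteq P(F')$, with equality if $e$ is bimeromorphic.
\item[(2)] $e_*P(F')\subseteq P(F)$. If $\alpha\in P(F')$ is nef and big, then so is $e_*\alpha$.
\item[(3)] $e_*Q(F')\subseteq Q(F)$.
\end{itemize}
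\end{lemma}

\begin{proof}
The inclusion in (1) follows from the projection formula, and then so does (3).

Let $e$ be bimeromorphic and $\alpha\in P(F')$. By \cite{Hi}, after dominating $F'$ we may assume that $e$ is projective. Write $\alpha=e^*\alpha_0+[E]$ with $E$ an exceptional $\R$-divisor. Then $E$ has degree zero on all contracted curves, so $E=0$ by the negativity lemma. Every curve of $F$ is the image of a curve of $F'$, so $\alpha_0\in P(F)$.

For (2), flatten $e$ by \cite{Hi}. We obtain a K\"ahler modification $\mu:F^\flat\to F$, with $F^\flat$ smooth, such that the main component $Z$ of $F'\times_FF^\flat$ is finite and flat over $F^\flat$. Let $\alpha_Z$ be the pull-back of $\alpha\in P(F')$ to $Z$, and let $\alpha^\flat$ be its trace on $F^\flat$. The degree of $\alpha^\flat$ on a curve is the degree of $\alpha_Z$ on the inverse image cycle, which is zero. So $\alpha^\flat\in P(F^\flat)$. Since $\mu_*\alpha^\flat=e_*\alpha$, part (1) gives $\alpha^\flat=\mu^*e_*\alpha$ and $e_*\alpha\in P(F)$.

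The trace of a K\"ahler class of $Z$ is a K\"ahler class \cite{Va}. Passing to the limit, $\alpha^\flat$ is nef if $\alpha$ is, and then $e_*\alpha$ is nef. Finally, the direct image of a K\"ahler current is a K\"ahler current.
\end{proof}

\begin{lemma}\label{funct}
Let $\varphi:F_1\dashrightarrow F_2$ be as above.
\begin{itemize}
\item[(1)] If $\alpha\in P(F_2)$, then $\varphi^*\alpha\in P(F_1)$ and $u_1^*\varphi^*\alpha=u_2^*\alpha$. Hence $\varphi^*$ is injective on $P(F_2)$, and on the spaces $P$ pull-back is compatible with composition.
\item[(2)] If $\dim P(F_1)=\dim P(F_2)$, then $\varphi^*Q(F_2)\subseteq Q(F_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{pushP} (1) to $u_2$ and to the bimeromorphic morphism $u_1$. In (2), every class of $P(F_1)$ is $\varphi^*\alpha$ for some $\alpha\in P(F_2)$. For $\beta\in Q(F_2)$ we get
$\varphi^*\beta\cdot(\varphi^*\alpha)^{r-1}=u_2^*\beta\cdot(u_2^*\alpha)^{r-1}=0$.
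\end{proof}

The cycle space of a compact K\"ahler manifold has countably many irreducible components, all compact \cite{Fu1}. This has the following standard consequence.

\begin{lemma}\label{flat}
Let $\pi:X\to Y$ be a fibration, smooth over the dense Zariski-open set $Y^\circ$. There are local subsystems of $R^2\pi_*\R|_{Y^\circ}$ whose stalks at every very general point $y$ are $P(X_y)$ and $Q(X_y)$.
\end{lemma}

\begin{proof}
Consider the components $B$ of the space of $1$-cycles contained in fibres of $\pi$. Discard from $Y$ the images of those which do not dominate $Y$. For a dominating $B$, the part $B^\circ$ over $Y^\circ$ is connected. So the cycle class maps $B^\circ$ into one component $\widetilde Y$ of the \'etal\'e space of the local system $H_2(X_y,\Q)$. This map is holomorphic and proper, and its image dominates $Y^\circ$. Hence its image is all of $\widetilde Y$.

Thus, for $y$ not discarded, every parallel transport of the class of a curve of $X_y$ is the class of a $1$-cycle. This proves the statement for $P$. The statement for $Q$ follows because the cup product is flat.
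\end{proof}

\begin{setup}\label{sympl}{\bf Symplectic varieties.}
A {\it primitive symplectic variety} is a normal compact K\"ahler variety $S$ with rational singularities such that $H^1(S,\mathcal O_S)=0$ and the holomorphic $2$-forms on its smooth locus are the multiples of one symplectic form. We recall some facts from \cite{BL}. Let $\dim S=2m$.

The space $H^2(S,\Q)$ is a pure Hodge structure. It carries a non-degenerate quadratic form $q$, compatible with the Hodge structure, such that $\alpha^{2m}=c\,q(\alpha)^m$ for a constant $c>0$. On $H^{1,1}(S,\R)$ the form $q$ has exactly one positive direction. The {\it positive cone} is the component of $\{q>0\}$ in $H^{1,1}(S,\R)$ which contains the open cone of K\"ahler classes. If a rational $(1,1)$-class has $q>0$, then $S$ is projective. Every $S$ has projective locally trivial deformations.

Running the relative minimal model program on a projective resolution \cite{DHP}, we may replace $S$ by a $\Q$-factorial terminal model, which is again primitive symplectic. Then $H^2$ of a resolution is the direct sum of $H^2(S,\R)$ and the span of the exceptional divisors; see \cite[\S2]{BL}.
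\end{setup}

\begin{theorem}\label{input}
Let $F$ be a compact K\"ahler manifold with $a(F)=0$ which is not uniruled.
\begin{itemize}
\item[(1)] $F$ is bimeromorphic to a compact K\"ahler klt variety with torsion canonical class.
\item[(2)] Every nef class in $H^2(F,\Q)$ is zero.
\end{itemize}
Further, let $S$ be a primitive symplectic variety.
\begin{itemize}
\item[(3)] Every nef and big $(1,1)$-class on $S$ is the pull-back of a K\"ahler class by a bimeromorphic morphism.
\item[(4)] $b_2(S)$ is bounded in terms of $\dim S$.
\end{itemize}
\end{theorem}

\begin{proof}[References]
By Ou \cite{Ou}, $K_F$ is pseudo-effective. So $F$ has a klt model with semiample canonical class, by \cite[Theorem 2.13, Proposition 3.8]{OA1}. The subadditivity hypothesis made there is supplied as recorded in \cite[\S2]{OA2}. Since $a(F)=0$, that class is torsion. This is (1).

(2) is the last assertion of \cite[Theorem 1.2]{OA2}. (3) is a case of the transcendental base-point-free theorem of Hacon and Xie \cite{HX}.

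By \cite{EFGMS}, generalized abundance implies that the primitive symplectic varieties of a given dimension with $b_2\ge5$ form finitely many locally trivial deformation classes. Generalized abundance is proved in \cite{OA3}. This gives (4).
\end{proof}

A curve $C\subset S$ determines a rational $(1,1)$-class $\gamma_C$ by $q(\gamma_C,\alpha)=\alpha\cdot C$. Let $D(S)$ be the real span of these classes.

\begin{lemma}\label{negdef}
Let $S$ be a primitive symplectic variety.
\begin{itemize}
\item[(1)] A class in the closure of the positive cone which is non-negative on all curves is nef.
\item[(2)] If $a(S)=0$, then $q$ is negative definite on $D(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ be such a class and $\eta$ a K\"ahler class. For $0\le t<1$, the class $\alpha_t:=(1-t)\eta+t\alpha$ lies in the positive cone and is positive on all curves. Suppose that some $\alpha_t$ is not K\"ahler, and take the least such $t$. Then $\alpha_t$ is nef with $\alpha_t^{2m}>0$, so it is big \cite{DP}. The morphism given by Theorem \ref{input} (3) contracts no curve. Its fibres are Moishezon, so it is finite. Thus $\alpha_t$ is K\"ahler, a contradiction.

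(2) Since $S$ is not projective, $q$ is negative semi-definite on $D(S)$. If it is not definite, its radical contains a rational class $\ell\ne0$. After a change of sign, $\ell$ lies in the closure of the positive cone. It vanishes on all curves, so it is nef by (1). A resolution of $S$ has a non-zero holomorphic form of top degree, so it is not uniruled. The pull-back of $\ell$ then contradicts Theorem \ref{input} (2).
\end{proof}

\begin{setup}\label{model}{\bf Generic points.}
For Hyp(A) we use the model theory of compact complex spaces; see \cite{Mo} and \cite[\S4]{MP}. Consider the structure with one sort for each reduced irreducible compact complex space and one predicate for each closed analytic subset of a product of sorts. Its theory is totally transcendental and eliminates quantifiers and imaginaries. Let $\UU$ be a saturated elementary extension. We need three facts.

(a) Every point $x$ of $\UU$ is a generic point of an irreducible compact space, its locus. Two generic points of the same space are conjugate under $\Aut(\UU)$. The definable closure $\dcl(x)$ consists of the values $h(x)$ of the meromorphic maps $h$ on the locus. We have $x\in\acl(h(x))$ exactly when $h$ is generically finite. The type $\tp(x/h(x))$ is stationary exactly when $h$ is a fibration onto its image.

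(b) The affine line of $\UU$ is an algebraically closed field $\K\supset\C$. It is stably embedded, and the definable subsets of $\K^m$ are the constructible ones.

(c) Let $\tp(x/y)$ be stationary, with set of realizations $U$. Assume that it is {\it internal to $\K$}, that is, $x\in\dcl(y,b,\K)$ for some $b$ independent of $x$ over $y$. Then the group of permutations of $U$ induced by $\Aut(\UU/y,\K)$ is definable over $y$, as is its action. It is definably isomorphic, with parameters, to an algebraic group over $\K$. This is the {\it binding group}; see \cite[\S7.4]{Pi}.
\end{setup}

\section{Proofs of Theorems \ref{ThC} and \ref{ThB}}

{\it We begin with Theorem \ref{ThC}.}
The manifold $F$ is not uniruled. Apply the decomposition theorem \cite[Theorem A]{BGL} to the model in Theorem \ref{input} (1). A finite cover of that model is a product of a complex torus $T$, irreducible Calabi--Yau varieties of dimension $\ge3$, and primitive symplectic varieties $S_i$.

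Every factor has algebraic dimension zero. A resolution of a Calabi--Yau factor has $h^{2,0}=0$ and is thus projective, so no such factor occurs. The torus $T$ contains no curve, since otherwise the translates of one would make $F$ covered by curves. We take the $S_i$ to be $\Q$-factorial as in \ref{sympl}, and write $\dim S_i=2m_i$.

Choose a compact K\"ahler manifold $F'$ with a generically finite morphism $e:F'\to F$ and a projective bimeromorphic morphism
$$\nu:F'\to F_0:=T\times\prod_i S_i .$$
Since $H^1(S_i,\R)=0$, we have
$$H^2(F',\R)=H^2(T,\R)\oplus\bigoplus_iH^2(S_i,\R)\oplus E,$$
where $E$ is spanned by the $\nu$-exceptional divisors.

\begin{claim}\label{cover}
The three assertions of Theorem \ref{ThC} hold for $F'$.
\end{claim}

\begin{proof}
By the negativity lemma, a class in $P(F')$ has no component in $E$. Every curve of $F_0$ lifts to $F'$. Hence
$$P(F')=H^2(T,\R)\oplus\bigoplus_iD(S_i)^\perp .$$
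So (1) follows from Theorem \ref{input} (4).

By Lemma \ref{negdef} (2), the space $E':=\bigoplus_iD(S_i)\oplus E$ is a complement of $P(F')$, and it consists of $(1,1)$-classes. We have $E\subseteq Q(F')$ by the projection formula. For $\gamma\in D(S_i)$ and $\alpha\in D(S_i)^\perp$, the number $\gamma\cdot\alpha^{2m_i-1}$ is a multiple of $q(\gamma,\alpha)=0$. So $E'\subseteq Q(F')$, which gives (2).

Let $\mathcal C\subset P(F')$ be the cone of classes $\alpha=\alpha_T+\sum\alpha_i$, where $\alpha_T$ is K\"ahler on $T$ and $\alpha_i\in D(S_i)^\perp$ lies in the positive cone of $S_i$. It is non-empty by Lemma \ref{negdef} (2). Its classes are nef by Lemma \ref{negdef} (1), and they are big because $\alpha^r>0$.

Let $\beta$ be a big class, and let $\theta$ be its projection to $P(F')$ along $E'$. Then $\theta$ is of type $(1,1)$. Choose $\theta_0\in\mathcal C$ with $\theta_0\le\beta$, and put $\gamma:=\theta-\theta_0=\gamma_T+\sum\gamma_i$. For every $\alpha\in\mathcal C$,
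$$0\le\frac{r\,(\beta-\theta_0)\cdot\alpha^{r-1}}{\alpha^r}
=\frac{r\,\gamma\cdot\alpha^{r-1}}{\alpha^r}
=\tr(\alpha_T^{-1}\gamma_T)+\sum_i2m_i\,\frac{q(\gamma_i,\alpha_i)}{q(\alpha_i)},$$
where $(1,1)$-classes on $T$ are viewed as Hermitian matrices. The components of $\alpha$ can be rescaled independently, so each term on the right is non-negative. Therefore $\gamma_T$ is semi-positive. By the self-duality of a Lorentz cone, each $\gamma_i$ lies in the closure of the positive cone. Thus $\theta=\theta_0+\gamma\in\mathcal C$, which gives (3).
\end{proof}

We descend to $F$ by Lemma \ref{pushP}. The map $e^*$ embeds $P(F)$ in $P(F')$, so (1) holds. For $\beta\in H^2(F,\R)$, write $e^*\beta=\theta+\beta'$ with $\theta\in P(F')$ and $\beta'\in Q(F')$, taking $\theta$ nef and big if $\beta$ is big. Then $(\deg e)\beta=e_*\theta+e_*\beta'$ gives (2) and (3). Theorem \ref{ThC} is proved.

\par\vskip1pc
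{\it We now prove Theorem \ref{ThB} under Hyp(B).}
Here $r\ge2$. Remove countably many proper analytic subsets from $Y$ to get a set $Y^*$ with the following properties. The map $g$ is defined on $Y^*$ and $g(Y^*)\subseteq Y^*$. Theorem \ref{ThC} and Lemma \ref{flat} apply at every $y\in Y^*$. For all $k$, the map $f^k$ restricts to a dominant map $f^k_y:X_y\dashrightarrow X_{g^k(y)}$, and
$$\big((f^k)^*\beta\big)|_{X_y}=(f^k_y)^*\big(\beta|_{X_{g^k(y)}}\big)\qquad(\beta\in H^2(X,\R)).$$

By Lemma \ref{flat}, neither $\dim P(X_y)$ nor the kernel of the map
$$H^2(X,\Z)\to H^2(X_y,\R)/Q(X_y)$$
depends on $y\in Y^*$. Let $\Lambda$ be the quotient of $H^2(X,\Z)$ by this kernel. Since $Q(X_y)$ is rational, $\Lambda$ is a free abelian group and $\Lambda_\R$ embeds in $H^2(X_y,\R)/Q(X_y)$. By Theorem \ref{ThC} (1) and (2), its rank is bounded in terms of $r$.

By Lemma \ref{funct} (2), $f^*$ induces an endomorphism $M$ of $\Lambda$. Moreover, $(f^k)^*$ induces $M^k$. Indeed, split $\beta|_{X_{g^k(y)}}$ into a part in $P$ and a part in $Q$. Pull-back of the first part is compatible with composition by Lemma \ref{funct} (1), and all pull-backs of the second part stay in $Q$.

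For $\beta_1,\dots,\beta_r\in\Lambda_\R$, choose $\alpha_j\in P(X_y)$ congruent to $\beta_j|_{X_y}$ modulo $Q(X_y)$, and put
$$\langle\beta_1,\dots,\beta_r\rangle:=\alpha_1\cdots\alpha_r .$$
Polarizing the definition of $Q$ shows that this does not depend on the $\alpha_j$. By Lemma \ref{flat}, it does not depend on $y\in Y^*$.

\begin{claim}\label{recur}
Let $s_p(k):=\langle M^k\omega,\dots,M^k\omega,\omega,\dots,\omega\rangle$, with $p$ entries $M^k\omega$. The ratio $\delta_p(k)/s_p(k)$ lies between two positive constants independent of $k$.
\end{claim}

\begin{proof}
For $y\in Y^*$, put $\omega_y:=[\omega]|_{X_y}$. Theorem \ref{ThC} (3) gives a nef and big class $\theta_y\in P(X_y)$ congruent to $\omega_y$. The positive numbers
$$v:=\theta_y^r=\omega_y\cdot\theta_y^{r-1}=\langle\omega,\dots,\omega\rangle,\qquad w:=\omega_y^r$$
do not depend on $y$. Lemma \ref{Siu} (1) gives $\omega_y\le r\theta_y$. Hence $\theta_y\cdot\omega_y^{r-1}\le r^{r-1}v$, and the same lemma gives $\theta_y\le(r^rv/w)\,\omega_y$.

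These bounds are uniform in $y$. So by Lemma \ref{Siu} (2), $\delta_p(k)$ is comparable, uniformly in $k$, to $\deg_p(f^k_y;\theta_y,\theta_{g^k(y)})$. By Lemma \ref{funct}, the latter equals
$\big((f^k_y)^*\theta_{g^k(y)}\big)^p\cdot\theta_y^{r-p}=s_p(k)$.
\end{proof}

The sequence $s_p(k)$ is a linear recurrence whose roots are eigenvalues of $M^{\otimes p}$. So its growth rate $d_p(f|\pi)$ is the modulus of a product of $p$ eigenvalues of $M$. In particular $d_1(f|\pi)\le\rho(M)$.

For the opposite inequality, fix $y\in Y^*$ and a norm on $H^2(X_y,\C)$. If $\beta$ is a K\"ahler class on $X$, then $((f^k)^*\beta)|_{X_y}$ is pseudo-effective of mass $O(\delta_1(k))$, so its norm is $O(\delta_1(k))$. If $\beta$ is a holomorphic $2$-form on $X$, then
$$\big\|((f^k)^*\beta)|_{X_y}\big\|^2=O\Big(\int_{X_y}(f^k)^*(\beta\wedge\bar\beta)\wedge\omega^{r-2}\Big)=O(\delta_2(k)).$$
These classes and their conjugates span $H^2(X,\C)$. Therefore, by log-concavity,
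$$\rho(M)\le\max\{d_1(f|\pi),\,d_2(f|\pi)^{1/2}\}=d_1(f|\pi).$$
This settles the case of Hyp(B).

\par\vskip1pc
{\it It remains to prove Theorem \ref{ThB} under Hyp(A).}
A very general fibre of $\pi$ is bimeromorphic to a subvariety of $\PP^{2r+1}$. The graphs of such bimeromorphic maps are cycles in $X\times\PP^{2r+1}$, and they lie in countably many constructible families with compact closures. One of these families dominates $Y$. So there are an irreducible compact space $B$, a surjection $B\to Y$, and a meromorphic family of maps
$$\iota_b:X_y\dashrightarrow\PP^{2r+1}\qquad(b\in B\text{ over }y)$$
which are bimeromorphic onto their images for general $b$.

We pass to $\UU$ as in \ref{model}. Let $x$ be a generic point of $X$, let $y:=\pi(x)$, and let $U$ be the set of realizations of $\tp(x/y)$. This type is stationary, and the maps $\iota_b$ show that it is internal to $\K$. Let $G$ be the identity component of its binding group.

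All meromorphic functions on $X$ come from $Y$, so $\dcl(x)\cap\K\subseteq\dcl(y)$. By stable embeddedness and elimination of imaginaries in $\K$, all points of $U$ have the same type over $\{y\}\cup\K$. So the binding group is transitive on $U$. By stationarity, so is $G$. Thus $U$ is definably isomorphic to a homogeneous variety $V$ over $\K$, on which $G$ acts faithfully.

Put $x':=f(x)$ and $y':=g(y)$. Since $x'$ is also generic, there is $\sigma\in\Aut(\UU)$ with $\sigma(x)=x'$. Then $U':=\sigma(U)$ and $G':=\sigma(G)$ are the objects attached to $\tp(x'/y')$.

\begin{claim}\label{isog}
The map $f:U\to U'$ is surjective, and equivariant for an isogeny $G\to G'$.
\end{claim}

\begin{proof}
Since $g$ is generically finite, $y\in\acl(y')$. By stationarity, all points of $U'$ have the same type over $y$ as $x'$. So $f(U)=U'$.

The group $\Aut(\UU/y,\K)$ acts on $U$ and $U'$ and commutes with $f$. This defines a definable homomorphism between the two binding groups. Its image has finite index, because $\Aut(\UU/y,\K)$ has finite index in $\Aut(\UU/y',\K)$. Its kernel preserves the finite fibres of $f$, so the identity component of the kernel is trivial. In characteristic zero, a definable homomorphism of algebraic groups is a morphism.
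\end{proof}

Let $G_{\rm aff}$ be the largest connected affine subgroup of $G$. Define a connected normal subgroup $N\ne1$ of $G$ as the first non-trivial group in the following list.
\begin{itemize}
\item[(I)] The centre of the unipotent radical of $G_{\rm aff}$. This is a vector group.
\item[(II)] The radical of $G_{\rm aff}$. It is then an algebraic torus.
\item[(III)] The group $G_{\rm aff}$. It is then semisimple.
\item[(IV)] The group $G$. It is then an abelian variety.
\end{itemize}
This rule commutes with field automorphisms and with isogenies. So $N$ is definable over $y$, and the isogeny of Claim \ref{isog} maps $N$ onto $\sigma(N)$.

\begin{claim}\label{trans}
$N$ is transitive on $U$.
\end{claim}

\begin{proof}
Let $z\in\dcl(x)$ consist of $y$ and a code for the orbit $Nx$. Then $z=\pi_1(x)$ for a meromorphic map $\pi_1:X\dashrightarrow Y_1$ onto the locus of $z$, and $\pi$ factors through $\pi_1$. The realizations of $\tp(x/z)$ form the irreducible variety $Nx$, so $\pi_1$ is a fibration.

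By Claim \ref{isog}, $\sigma(Nx)=\sigma(N)x'=f(Nx)$. Hence $\pi_1(f(x))=\sigma(z)\in\dcl(z)$, which says that $\pi_1$ is invariant. The action is faithful and $N$ is normal, so $Nx$ is infinite and $\dim Y_1<\dim X$. By minimality of $\pi$, we get $z\in\acl(y)$. So $N$ has finitely many orbits in $U$. The connected group $G$ permutes them transitively, so there is only one.
\end{proof}

Write $V^\sigma$ for the conjugate of $V$ by $\sigma|_\K$. By Claim \ref{isog}, $f$ becomes a morphism $\psi:V\to V^\sigma$, equivariant for an isogeny $N\to N^\sigma$. Since $f$ commutes with $\sigma$, the iterate $f^k$ becomes
$$\psi_k:=\psi^{\sigma^{k-1}}\circ\cdots\circ\psi^\sigma\circ\psi:V\to V^{\sigma^k}.$$
Choose an ample class $H$ on a projective model of $V$, and put
$$t_p(k):=\deg_p(\psi_k;H,H^{\sigma^k}).$$

\begin{claim}\label{compare}
$d_p(f|\pi)=\lim_k t_p(k)^{1/k}$.
\end{claim}

\begin{proof}
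Conjugation preserves intersection numbers. So by Lemma \ref{Siu}, a change of the model or of $H$ changes $t_p(k)$ by a factor bounded independently of $k$. Take a generic point $b$ of $B$ over $y$. We use the image of $\iota_b$ as the model, with its hyperplane class. Then $t_p(k)$ is a multidegree of the graph of $\iota_{\sigma^k(b)}\circ f^k\circ\iota_b^{-1}$.

Multidegrees are constructible in families. So $t_p(k)$ is also the corresponding multidegree for $\iota_{b_2}\circ f^k\circ\iota_{b_1}^{-1}$, where $(b_1,b_2)$ is a general complex point of the locus of $(b,\sigma^k(b))$. This locus dominates both factors of $B\times B$.

For general $b_i\in B$, the pull-backs of $\omega$ and of the hyperplane class to a resolution of the graph of $\iota_{b_i}$ are nef and big. Their mixed intersection numbers do not depend on $b_i$. By Lemma \ref{Siu}, $t_p(k)/\delta_p(k)$ therefore lies between two positive constants independent of $k$.
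\end{proof}

We go through the four cases. When $N$ is commutative, it acts simply transitively. We then identify $V$ with $N$, and $\psi$ is an isogeny followed by a translation.

\par\vskip.5pc
Case (I). Each $\psi_k$ is an affine isomorphism of $\K^r$. With the model $\PP^r$ we get $t_p(k)=1$. Take $M:=(1)$.

\par\vskip.5pc
Case (II). Here $V=(\K^*)^r$, and $\psi$ is the monomial map of a non-singular integer matrix $M$ of size $r$, followed by a translation. Conjugation does not change exponents. So $\psi_k$ is the monomial map of $M^k$ followed by a translation, and the translation does not affect degrees on $\PP^r$. By \cite{FW,Li}, $\lim t_p(k)^{1/k}$ is the product of the $p$ largest moduli of eigenvalues of $M$.

\par\vskip.5pc
Case (III). By Chevalley's theorem, $V$ is an $N$-orbit in $\PP(E)$ for a representation $E$ of $N$. We use its closure as the model. The graph of $\psi_k$ is an $N$-orbit in $\PP(E)\times\PP(E_k)$, where $E_k$ is $E^{\sigma^k}$ with $N$ acting through the isogeny $N\to N^{\sigma^k}$. A semisimple group has only finitely many representations of dimension $\dim E$ up to isomorphism. For each of them, the orbit closures have bounded multidegree. So $t_p(k)$ is bounded, and we take $M:=(1)$.

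\par\vskip.5pc
Case (IV). Here $V$ is an abelian variety. Identify $\NS(V^\sigma)$ with $\NS(V)$ by conjugation, and let $M$ be the action of $\psi^*$ on this lattice, which has rank at most $r^2$. Then $t_p(k)=(M^kH)^p\cdot H^{r-p}$ is a linear recurrence whose roots are eigenvalues of $M^{\otimes p}$. The ample classes span $\NS(V)_\R$, and the norm of an ample class is comparable to its degree against $H^{r-1}$. So $t_1(k)$ has growth rate $\rho(M)$.

\par\vskip.5pc
In every case $M$ has size at most $r^2$, and by Claim \ref{compare} it has the required properties. The proof of Theorem \ref{ThB}, and with it that of Theorem \ref{ThA}, is complete.

\end{document}
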